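\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\EL}{\mathcal E}
\newcommand{\X}{\mathfrak X}
\newcommand{\JJ}{\mathbb J}
\newcommand{\tv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title[Free boundary tilings and the hexagon]{Lozenge tilings with a free boundary:\\ the total variation distance to the hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panova proved that random lozenge tilings of a half-hexagon with a free side have the same limit shape, and the same GUE-corners limit on a fixed number of vertical lines, as tilings of the $m\times n\times n$ hexagon. We compare the two measures themselves. We compute their likelihood ratio on the first $k$ lines exactly, and show that their total variation distance there is of order $(k-1)/n$ for all $m,n$ and $k\le n$. If $m,n\to\infty$ at any rates and $k/n\to\alpha$, the distance converges to an explicit function of $\alpha$ alone, and the measures are mutually contiguous precisely when $\alpha<1$. For $m$ proportional to $n$, the distance tends to zero in every window of diameter $o(n)$ at macroscopic distance from the free side, so the local limit theorems for the hexagon carry over.
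\end{abstract}

\maketitle

\section{Introduction}

Take the hexagon with sides $m,n,n,m,n,n$ on the triangular grid, with the sides of length $m$ vertical, and cut it along its vertical diagonal. We consider lozenge tilings of the left half with a free boundary along the cut: horizontal lozenges may stick out through it at arbitrary positions. These tilings encode the symmetric plane partitions in an $m\times n\times n$ box. Let $\PP^f$ be the uniform measure on them, and let $\PP$ be the uniform measure on tilings of the whole hexagon. We number the vertical grid lines $0,1,\dots,2n$ from the left, so that the free boundary is line $n$.

The measure $\PP$ is well understood. Its limit shape was found in \cite{CLP}, its local limits in the bulk and at the arctic curve in \cite{Go,Pe1}, the GUE-corners process at the tangency points in \cite{JN}, and its Gaussian free field fluctuations in \cite{Pe2,Du}. For $\PP^f$, the limit shape was computed by Di Francesco and Reshetikhin \cite{DR}. Panova \cite[Theorem 1.1]{Pa} proved that, when $m/n\to a\in(0,\infty)$, the two models have the same limit shape and the same GUE-corners limit on the first $k$ lines, for fixed $k$.

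Other work on free boundaries concerns what is special about them. Nagao and Forrester \cite{NF} found the Pfaffian correlations of $\PP^f$ on line $n$. For fixed $m$, Katori and Tanemura \cite{KT} identified the diffusive limit with a GUE--GOE interpolation. Local limits for unboxed, volume-weighted symmetric plane partitions are in \cite{BBNV}. A Neumann free field was obtained in \cite{BLQ} for free boundary dimers in a half-plane, and the corresponding picture for symmetric tilings of the hexagon is discussed in \cite[Chapter 11]{BGG}. The result closest in spirit to ours is that of Bannier and Laslier \cite{BL}: for Temperleyan dimers, a change of domain has a nonsingular effect away from the boundary. That setting has no free boundary and no frozen regions.

Here we determine how far the agreement found by Panova extends. Let $d(m,n,k)$ be the supremum of $|\PP^f(E)-\PP(E)|$ over all events $E$ determined by the tiling up to line $k$. No rescaling is involved. For $q\in[0,1]$ define a product of normal laws, with the indicated means and variances, by
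\begin{equation}\label{e:gamma}
\gamma_q=\bigotimes_{j\ge1}\mathcal N(\mu_j,\,1+q^j),\qquad
\mu_j=\begin{cases}q^{j/2}/\sqrt j,& j\text{ even},\\ 0,& j\text{ odd},\end{cases}
\end{equation}
and put $D(\alpha)=\tv(\gamma_{\alpha/(2-\alpha)},\gamma_0)$. Two sequences of measures are \emph{mutually contiguous} if the same sequences of events have probability tending to $0$ under both.

\begin{theorem}[Theorems \ref{t:order}, \ref{t:profile} and \ref{t:regions}]\label{t:main}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $c>0$ such that for all $m\ge1$ and $1\le k\le n$,
\[
c\,\frac{k-1}{n}\le d(m,n,k)\le 2\,\frac{k-1}{n}.
\]
\item If $m,n\to\infty$ at arbitrary rates and $k/n\to\alpha\in[0,1]$, then $d(m,n,k)\to D(\alpha)$. We have $D(0)=0$, $D(1)=1$, and $0<D(\alpha)<1$ otherwise. The two laws of the tiling up to line $k$ are mutually contiguous if and only if $\alpha<1$.
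\item Let $m/n\to a\in(0,\infty)$ and fix $\epsilon>0$. In any window of diameter $o(n)$ to the left of line $(1-\epsilon)n$, the total variation distance between $\PP^f$ and $\PP$ tends to $0$. In a macroscopic convex polygon to the left of that line, with sides in the grid directions, it tends to the distance between two explicit Gaussian fields.
\end{enumerate}
\end{theorem}

Thus the two models agree asymptotically on $k$ lines exactly when $k=o(n)$. They can be coupled so that they are identical, lozenge by lozenge, on a random macroscopic part of the domain (Corollary \ref{c:coupling}). Panova's theorem follows, with the GUE-corners limit valid for all $m,n\to\infty$. So do the bulk and Airy limits away from the free side. Parts (1) and (2) cover the whole range of $k$. In part (3) we do not identify the limit for regions of other shapes, or for windows at distance $o(n)$ from the free side.

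The proof rests on an exact expansion of $d\PP^f/d\PP$ in determinants of Hahn polynomials (Theorem \ref{t:ratio}). Only partitions with even rows occur, and the coefficients are products. In the limit the expansion becomes Littlewood's sum of Schur functions, which is the Hermite expansion of $d\gamma_q/d\gamma_0$. Several ingredients are known. The Hahn structure of the hexagon is due to Johansson \cite{Jo} and Gorin \cite{Go}. Our computation on line $n$ is a particle--hole dual, in the sense of \cite{Bo}, of the skew-orthogonality in \cite{NF}. Reading Gaussian limits off recurrence coefficients is the method of Breuer and Duits \cite{BD,Du}. Identifying a likelihood ratio by exhausting its second moment is in the spirit of small subgraph conditioning \cite{Ja1}.

Section \ref{s:prelim} collects the facts about hexagons. The exact formula and part (1) are in Section \ref{s:ratio}. Parts (2) and (3) are proved in Sections \ref{s:I} and \ref{s:II}, and Section \ref{s:cor} gives the consequences for $\PP^f$.

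\section{Preliminaries}\label{s:prelim}

\subsection{Paths and heights}
For partitions and symmetric functions we follow \cite{Mac}. Since we will rotate the picture in Section \ref{s:II}, in this section $\PP$ is the uniform measure for a hexagon with arbitrary sides $A,B,C\ge1$. The case of the introduction is $(A,B,C)=(m,n,n)$. Expectations and norms $\|\cdot\|_p$ of functions of the tiling refer to $\PP$.

Put $T=B+C$. After a linear change of coordinates, the grid has vertices $(t,x)\in\mathbb Z^2$ and edges parallel to $(0,1),(1,0),(1,1)$, and the hexagon is
\[
0\le t\le T,\qquad \max(0,t-B)\le x\le A+\min(t,C).
\]
Label the edge from $(t,x)$ to $(t,x+1)$ by $x$. The set $\X_t$ of labels on line $t$ has $A+N_t$ elements, where $N_t=\min(t,T-t,B,C)$. Horizontal lozenges cover $N_t$ of these edges, whose labels form the tuple $Y^t$. The other labels are $X^t=(X^t_1>\dots>X^t_A)$. They form $A$ nonintersecting paths with steps $0$ or $1$, from $\{0,\dots,A-1\}$ to $\{C,\dots,C+A-1\}$. Let $\F_t=\sigma(X^0,\dots,X^t)$. The measure $\PP^f$ is uniform on families of $m$ such paths with $n$ steps and unrestricted endpoints.

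The height function is $h(t,x)=\#\{i:X^t_i\ge x\}$. Its increment along an edge directed as $(0,1)$, $(1,0)$ or $(-1,-1)$ is a constant plus the indicator that a lozenge covers the edge. Hence $h-\E h$ changes at most by a sign when the grid is rotated by a multiple of $60^\circ$.

With $1/j!=0$ for $j<0$, set
\[
\ell_t(x)=\frac1{x!\,(t+A-1-x)!},\qquad r_t(x)=\frac1{(x+B-t)!\,(C+A-1-x)!},\qquad w_t=\ell_tr_t .
\]
By the Lindstr\"om--Gessel--Viennot lemma, $\det\big[\binom t{x_i-A+j}\big]_{i,j=1}^A$ path families lead from the left side to the configuration $x$ on line $t$. Each entry is $\ell_t(x_i)$ times a polynomial in $x_i$ of degree less than $A$. So this number is proportional to $\Delta(x)\prod_i\ell_t(x_i)$, where $\Delta$ is the Vandermonde determinant. Likewise, the number of continuations to the right side is proportional to $\Delta(x)\prod_i r_t(x_i)$. Thus $(X^t)$ is a Markov chain with
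\begin{equation}\label{e:hahn}
\PP(X^t=x)\propto\Delta(x)^2\prod_i w_t(x_i).
\end{equation}

\subsection{An orthonormal basis}
Let $P^t_j$, $0\le j<A+N_t$, be the orthonormal polynomials for $w_t$ with positive leading coefficients. Call a partition $\kappa$ \emph{admissible on line $t$} if it has at most $A$ rows and $\kappa_1\le N_t$. For such $\kappa$ put $J_\kappa=\{\kappa_j+A-j:1\le j\le A\}$ and
\[
H^t_\kappa=\frac{\det[P^t_{\kappa_j+A-j}(X_i^t)]_{i,j=1}^A}{\det[P^t_{A-j}(X_i^t)]_{i,j=1}^A},
\qquad
\rho_\kappa(t)=\prod_{(i,j)\in\kappa}\frac{t+i-j}{T-t+i-j}.
\]
By \eqref{e:hahn} and the Cauchy--Binet formula, the $H^t_\kappa$ form an orthonormal basis of the functions of $X^t$, with $H^t_\varnothing=1$. The next lemma is a form of the transition rule in \cite{Jo,Go}.

\begin{lemma}\label{l:cond}
Let $s\le t$ and let $\kappa$ be admissible on line $t$. Then
\[
\E[H^t_\kappa\mid\F_s]=\sqrt{\rho_\kappa(s)/\rho_\kappa(t)}\;H^s_\kappa
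\]
if $\kappa$ is admissible on line $s$. Otherwise the conditional expectation is $0$.
\end{lemma}

\begin{proof}
Since $N_t$ is concave in $t$, it suffices to treat one step, from $t+1$ to $t$. Define $\mathsf U:L^2(w_{t+1})\to L^2(w_t)$ by $\mathsf Uf(x)=r_t(x)^{-1}\sum_{y\in\{x,x+1\}}r_{t+1}(y)f(y)$. Then
\begin{align*}
\mathsf Uf(x)&=(x+B-t)f(x)+(C+A-1-x)f(x+1),\\
\mathsf U^*g(y)&=(t+A-y)g(y)+y\,g(y-1).
\end{align*}
Neither operator raises degrees. On polynomials of degree $j$ they multiply the coefficient of degree $j$ by $T-t-1+A-j$ and $t+A-j$, respectively. Hence $\langle\mathsf UP^{t+1}_j,P^t_i\rangle=0$ for $i\ne j$. So $\mathsf UP_j^{t+1}=0$ if $j\ge A+N_t$. Otherwise $\mathsf UP^{t+1}_j=\sigma_jP^t_j$ and $\mathsf U^*P^t_j=\sigma_jP_j^{t+1}$, and comparing leading coefficients gives
\[
\sigma_j=\sqrt{(t+A-j)(T-t-1+A-j)}.
\]

The probability of a step from $x$ to $y$ is proportional to $\det[\mathbf 1_{y_j-x_i\in\{0,1\}}]\,\Delta(y)\prod_j r_{t+1}(y_j)$. By Cauchy--Binet,
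\[
\E[H_\kappa^{t+1}\mid\F_t]=\frac{\det[\mathsf UP^{t+1}_{\kappa_j+A-j}(X^t_i)]}{\det[\mathsf UP^{t+1}_{A-j}(X^t_i)]}.
\]
This vanishes if $\kappa_1>N_t$. Otherwise it is $H^t_\kappa$ times the square root of
\[
\prod_i\frac{(t+i-\kappa_i)(T-t-1+i-\kappa_i)}{(t+i)(T-t-1+i)}=\frac{\rho_\kappa(t)}{\rho_\kappa(t+1)}.\qedhere
\]
\end{proof}

\subsection{Linear statistics}
Fix $0<t<T$ and write $xP_j=a_{j+1}P_{j+1}+b_jP_j+a_jP_{j-1}$ on $\X_t$. For $t\le\min(B,C)$, the weight $w_t$ is the Hahn weight with parameters $(\alpha,\beta,N)=(-A-C,-A-B,t+A-1)$. The Hahn recurrence \cite[\S9.5]{KLS} gives, for $-A\le i<N_t$,
\begin{equation}\label{e:rec}
\begin{split}
a_{A+i}^2&=\frac{(A+i)(A+T-i)(B-i)(C-i)(t-i)(T-t-i)}{(T-2i)^2\,((T-2i)^2-1)},\\
b_{A+i}&=\frac{2t+2A-2+C-B}4+\frac{(C-B)(2t-T)(T+2A)}{4(T-2i)(T-2i-2)}.
\end{split}
\end{equation}
The last fraction is read as $0$ when $B=C$. Other values of $t$ reduce to this case by shifting $x$ and reordering the factorials in $w_t$, and give the same formulas.

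Let $\JJ$ be the tridiagonal matrix of multiplication by $(x-b_A)/a_A$ in the basis $(P_j)$. Define the Chebyshev polynomials $\mathsf T_j$ by $\mathsf T_j(z+z^{-1})=z^j+z^{-j}$, and put
\[
\xi_j^t=\sum_i\mathsf T_j\Big(\frac{X^t_i-b_A}{a_A}\Big)-\E\sum_i\mathsf T_j\Big(\frac{X^t_i-b_A}{a_A}\Big),\qquad Z^t_j=\frac{\xi^t_j}{\sqrt j}\qquad(j\ge1).
\]
Multiplying a determinant $\det[P_l(x_i)]$ by $\sum_if(x_i)$ amounts to multiplying one column at a time by $f$ and summing. Hence, with $\Theta=\mathsf T_j(\JJ)$,
\begin{equation}\label{e:mult}
\xi^t_jH^t_\kappa=\Big(\sum_{l\in J_\kappa}\Theta_{ll}-\sum_{l\in J_\varnothing}\Theta_{ll}\Big)H^t_\kappa+\sum_{l\in J_\kappa,\ l'\notin J_\kappa}(-1)^{\nu}\,\Theta_{ll'}H^t_{\tilde\kappa}.
\end{equation}
Here $J_{\tilde\kappa}$ is $J_\kappa$ with $l$ replaced by $l'$, and $\nu$ is the number of elements of $J_\kappa$ strictly between $l$ and $l'$. Since $\Theta_{ll'}=0$ for $|l-l'|>j$, only partitions of size at most $|\kappa|+j$ occur. Their coefficients are fixed polynomials in the entries $\JJ_{A+i,A+i'}$ with $|i|,|i'|\le|\kappa|+2j$, where entries out of range are $0$.

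\section{The likelihood ratio}\label{s:ratio}

Now let $(A,B,C)=(m,n,n)$. For $k\le n$, let $R_k$ be the density of $\PP^f$ with respect to $\PP$ on $\F_k$. Then $d(m,n,k)=\frac12\|R_k-1\|_1$, which is nondecreasing in $k$.

\subsection{The exact formula}
Put $M=m+n$ and
\[
\beta_j=\sqrt{\frac{M^2-j^2}{4j^2-1}}\qquad(1\le j<M).
\]
Call $\kappa$ \emph{even} if all its rows are even, that is, if its conjugate has the form $\kappa'=(\eta_1,\eta_1,\eta_2,\eta_2,\dots)$ for a partition $\eta$.

\begin{theorem}\label{t:ratio}
For all $m\ge1$ and $1\le k\le n$,
\[
R_k=\sum_{\kappa\subset(k^m)\text{ even}}e_\kappa H^k_\kappa,\qquad
e_\kappa=\prod_{(i,j)\in\kappa}\sqrt{\frac{k+i-j}{2n-k+i-j}}\ \prod_{i:\,\eta_i>0}\frac{\beta_{n-2i+1+\eta_i}}{\beta_{n-2i+1}} .
\]
In particular $R_1=1$.
\end{theorem}

\begin{proof}
We have $R_k=\E[R_n\mid\F_k]$ and $\rho_\kappa(n)=1$, so by Lemma \ref{l:cond} it suffices to take $k=n$. Given $X^n$, the earlier lines are uniform under both measures. So $R_n$ is a function of $X^n$, and its coefficient at $H_\kappa^n$ is the mean $\E^fH^n_\kappa$ under $\PP^f$.

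Since $\ell_n=r_n$, the functions $\phi_j=\ell_nP^n_j$ form an orthonormal basis for the counting measure on $\{0,\dots,M-1\}$. The probability $\PP^f(X^n=x)$ is proportional to $\det[\phi_{m-j}(x_i)]$. Therefore
\begin{equation}\label{e:coef}
\E^fH^n_\kappa=\frac{\sum_{|S|=m}\det[\phi_j(x)]_{x\in S,\,j\in J_\kappa}}{\sum_{|S|=m}\det[\phi_j(x)]_{x\in S,\,j\in J_\varnothing}} .
\end{equation}

Let $g_0,\dots,g_{M-1}$ be the orthonormal polynomials for the counting measure, with positive leading coefficients. We claim that
\begin{equation}\label{e:dual}
(-1)^{M-1-x}\phi_j(x)=g_{M-1-j}(x).
\end{equation}
By Lagrange interpolation, $\sum_x(-1)^{M-1-x}\ell_n(x)f(x)$ is the coefficient of $x^{M-1}$ in $f$ whenever $\deg f<M$. So the left side of \eqref{e:dual} is orthogonal to $g_i$ for $i<M-1-j$, and has positive inner product with $g_{M-1-j}$. A triangular orthogonal matrix with positive diagonal is the identity, which proves \eqref{e:dual}.

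The complement of $\{M-1-j:j\in J_\kappa\}$ in $\{0,\dots,M-1\}$ is $I_\kappa=\{\kappa'_i+n-i:1\le i\le n\}$, see \cite[I.(1.7)]{Mac}. Apply Jacobi's complementary minor identity to the orthogonal matrix $[g_i(x)]$. Its sign $(-1)^{\sum_{x\in S}x}$ cancels the signs in \eqref{e:dual}, and \eqref{e:coef} becomes
\[
\E^fH^n_\kappa=(-1)^{|\kappa|}\frac{\Sigma(I_\kappa)}{\Sigma(I_\varnothing)},\qquad\Sigma(I)=\sum_{|S|=n}\det[g_i(x)]_{x\in S,\,i\in I}.
\]
By the minor summation formula \cite{St}, for even $n$ the sum $\Sigma(I)$ is the Pfaffian of
\[
Q_{ij}=\sum_{x,y}\sgn(y-x)g_i(x)g_j(y),\qquad i,j\in I.
\]
For odd $n$ this matrix is bordered by the vector $\sum_xg_i(x)=\sqrt M\,\mathbf 1_{i=0}$. In that case $\Sigma(I)$ is $\sqrt M$ times the Pfaffian on $I\setminus\{0\}$ if $0\in I$, and is $0$ otherwise.

The function $y\mapsto\sum_x\sgn(y-x)g_i(x)$ is a polynomial of degree $i+1$, whose leading coefficient is $2/(i+1)$ times that of $g_i$. So $Q_{ij}=0$ for $j>i+1$, and the skew-symmetric matrix $Q$ is tridiagonal. By \eqref{e:dual} and \eqref{e:rec},
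\[
Q_{j-1,j}=\frac2j\sum_xx\,g_{j-1}(x)g_j(x)=\frac2j\,a_{M-j}=\beta_j.
\]
A principal Pfaffian of $Q$ thus vanishes unless its index set splits into pairs $\{j-1,j\}$, and then it is the product of the corresponding $\beta_j$. For either parity of $n$, this shows that $\Sigma(I_\kappa)\ne0$ exactly when $\kappa$ is even. The larger elements of the pairs are then $n-2i+1+\eta_i$ for $1\le i\le n/2$, which gives the formula.
\end{proof}

\subsection{Bounds for all $m$, $n$ and $k$}
Set $e_\kappa=0$ for partitions that do not occur in Theorem \ref{t:ratio}, and write $(z)_l=z(z+1)\cdots(z+l-1)$.

\begin{lemma}\label{l:tail}
Let $2\le k<n$ and $u_l=\dfrac{(k)_l\,(k-1)_l}{(2n-k)_l\,(2n-k-1)_l}$. Then $e_\kappa^2\le\prod_iu_{\eta_i}$ for even $\kappa$, and
\[
\|R_k\|_2^2\le\prod_{l\ge1}\frac1{1-u_l},\qquad\sum_{l\ge L}u_l\le\frac{(k)_L}{(2n-k)_L}\cdot\frac{k-1}{2n-2k-1}\quad(L\ge1).
\]
\end{lemma}

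\begin{proof}
The $\beta_j$ decrease, so $e_\kappa^2\le\rho_\kappa(k)$ for admissible $\kappa$. If column $j$ of $\kappa$ has length $l$, it contributes $(k+1-j)_l/(2n-k+1-j)_l$ to $\rho_\kappa(k)$, and this expression decreases with $j$. So columns $2i-1$ and $2i$ together contribute at most $u_{\eta_i}$. Summing over all $\eta$ bounds $\|R_k\|_2^2$. Finally, $(k)_l/(2n-k)_l$ decreases with $l$, and Gauss's summation gives $\sum_{l\ge1}(y)_l/(z)_l=y/(z-y-1)$ for $z>y+1$. Apply this with $y=k-1$ and $z=2n-k-1$.
\end{proof}

\begin{theorem}\label{t:order}
There is an absolute constant $c>0$ with $c(k-1)/n\le d(m,n,k)\le2(k-1)/n$ for all $m\ge1$ and $1\le k\le n$.
\end{theorem}

\begin{proof}
For $k=1$ we have $R_1=1$. Suppose that $2\le k\le(n+1)/2$, so that $n\ge3$. Then $2n-k\ge\max(2k,4n/3)$ and $2n-2k-1\ge\max(k-1,n/3)$. By Lemma \ref{l:tail},
\[
u:=\sum_{l\ge1}u_l\le\frac{k(k-1)}{(2n-k)(2n-2k-1)}\le\min\Big(\frac12,\ \frac92\,\frac{(k-1)^2}{n^2}\Big).
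\]
Since $\|R_k-1\|_2^2\le u/(1-u)\le2u$, we get
\begin{equation}\label{e:L2}
\|R_k-1\|_2\le3(k-1)/n .
\end{equation}
This proves the upper bound, which is trivial for $k>(n+1)/2$. Inequality \eqref{e:L2} also holds for $n=k=2$, where $\|R_2-1\|_2^2\le\sum_{j\ge2}3/(4j^2-1)=1/2$.

By monotonicity in $k$, it suffices to prove the lower bound in the cases where we have \eqref{e:L2}. We test $R_k$ against $H=H^k_{(2)}$. Its coefficient satisfies
\[
e_{(2)}^2=\frac{k(k-1)}{(2n-k)(2n-k-1)}\cdot\frac{m(m+2n)}{(m+1)(m+2n-1)}\cdot\frac{2n-3}{2n+1}\ge\frac{(k-1)^2}{40n^2}.
\]
By H\"older's inequality,
\[
e_{(2)}=\E[(R_k-1)H]\le\|R_k-1\|_1^{1/2}\,\|R_k-1\|_2^{1/2}\,\|H\|_4 .
\]
In view of \eqref{e:L2}, it remains to bound $\|H\|_4$ by an absolute constant.

By \eqref{e:rec}, the matrix $\JJ$ has zero diagonal. Its entries $\hat a_i=a_{m+i}/a_m$, $-m\le i<k$, satisfy
\[
\hat a_i^2=\frac{m+i}m\cdot\frac{m+2n-i}{m+2n}\cdot\frac{k-i}k\cdot\frac{2n-k-i}{2n-k}\cdot\frac{4n^2-1}{4(n-i)^2-1}.
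\]
This is bounded by a function of $i$ alone, and $\hat a_1^2\ge1/5$. On line $k$, formula \eqref{e:mult} gives
\[
\xi_1^2=1+\hat a_1H+\hat a_{-1}H_{(1,1)},\qquad \xi_2=\hat a_1H-\hat a_{-1}H_{(1,1)},
\]
where the last terms are absent if $m=1$. So $H=(\xi_1^2-1+\xi_2)/(2\hat a_1)$. Repeated use of \eqref{e:mult} now expresses $\E H^4$ as a fixed polynomial in $1/\hat a_1$ and finitely many $\hat a_i$, so it is bounded.
\end{proof}

\section{Asymptotics I: the first $k$ lines}\label{s:I}

\subsection{The Gaussian limit of the basis}
Let $Z=(Z_1,Z_2,\dots)$ have law $\gamma_0$. Let $p_j$ be the power sums and $\mathrm{He}_r$ the monic Hermite polynomials for $\mathcal N(0,1)$. The linear map
\[
W:\ \prod_jp_j^{r_j}\mapsto\prod_jj^{r_j/2}\,\mathrm{He}_{r_j}(Z_j)
\]
is an isometry from the symmetric functions, with the Hall inner product, onto the polynomials in $L^2(\gamma_0)$. By the Hermite recurrence, it turns $p_j+p_j^\perp$, where $p_j^\perp=j\,\partial/\partial p_j$, into multiplication by $\sqrt jZ_j$. The images $\Psi_\kappa=W(s_\kappa)$ of the Schur functions form an orthonormal basis of $L^2(\gamma_0)$.

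\begin{lemma}\label{l:gauss}
Let $A,B,C,t,T-t\to\infty$. Assume that $B=C$, or that all five numbers are of the same order. For a fixed polynomial $F$ in finitely many variables and a fixed $\kappa$, the expansion of $F(Z^t)H^t_\kappa$ in the basis $(H^t_\lambda)$ involves a fixed finite set of $\lambda$, and its coefficients tend to $\E[F(Z)\Psi_\kappa(Z)\Psi_\lambda(Z)]$. In particular, $Z^t\to Z$ in the sense of moments, and $\|H^t_\kappa-\Psi_\kappa(Z^t)\|_2\to0$.
\end{lemma}

\begin{proof}
By \eqref{e:rec}, $\JJ_{A+i,A+i'}\to\mathbf 1_{|i-i'|=1}$ for fixed $i,i'$. Hence $\mathsf T_j(\JJ)_{A+i,A+i'}\to\mathbf 1_{|i-i'|=j}$. In the limit, \eqref{e:mult} moves one element of $J_\kappa$ up or down by $j$, with the sign $(-1)^\nu$. By the Murnaghan--Nakayama rule, this is the action of $p_j+p_j^\perp$ on $s_\kappa$. Iterating gives the first claim. For the other two, apply it with the empty partition in place of $\kappa$, taking $F$ arbitrary and $F=\Psi_\kappa$, respectively.
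\end{proof}

\begin{lemma}\label{l:littlewood}
For $0\le q<1$, the measure $\gamma_q$ has an almost surely positive density $\RR_q\in L^2(\gamma_0)$ with respect to $\gamma_0$, and $\RR_q=\sum_{\kappa\text{ even}}q^{|\kappa|/2}\Psi_\kappa$.
\end{lemma}

\begin{proof}
The measures are equivalent by Kakutani's theorem. The density of the $j$th factor has second moment $(1-q^{2j})^{-1/2}\exp(\mu_j^2/(1-q^j))$, and the product of these numbers converges. Under $\gamma_q$, the generating function $\sum_r\mathrm{He}_r(Z_j)z^r/r!=e^{zZ_j-z^2/2}$ has mean $\exp(\mu_jz+q^jz^2/2)$. Taking $z=p_j/\sqrt j$, we see that the Hermite expansion of $\RR_q$ is the image under $W$ of
\[
\exp\sum_{j\ge1}\frac{q^j(p_j^2+p_{2j})}{2j}=\prod_{i\le i'}\frac1{1-qx_ix_{i'}}=\sum_{\kappa\text{ even}}q^{|\kappa|/2}s_\kappa .
\]
The last equality is Littlewood's identity \cite[I.5, Example 5]{Mac}.
\end{proof}

\subsection{The limit of the likelihood ratio}

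\begin{proposition}\label{p:ratio}
Let $m,n\to\infty$ and $k/n\to\alpha\in(0,1)$, and put $q=\alpha/(2-\alpha)$. Under $\PP$, the pair $(R_k,Z^k)$ converges in distribution to $(\RR_q(Z),Z)$, and $\E R_k^2\to\prod_{l\ge1}(1-q^{2l})^{-1}$.
\end{proposition}

\begin{proof}
For fixed even $\kappa$, the ratios of the $\beta_j$ in Theorem \ref{t:ratio} tend to $1$, because the indices involved satisfy $j\to\infty$ and $M-j\to\infty$. Thus $e_\kappa\to q^{|\kappa|/2}$. In Lemma \ref{l:tail} we have $u_l\to q^{2l}$ and $\limsup\sum_{l\ge L}u_l=O(q^L)$. Hence
\[
\limsup\sum_\kappa e_\kappa^2\le\prod_{l\ge1}\frac1{1-q^{2l}}=\sum_{\kappa\text{ even}}q^{|\kappa|}.
\]
So the coefficient sequence $(e_\kappa)$ converges in $\ell^2$. Let $F_L$ be the part of the series in Lemma \ref{l:littlewood} with $|\kappa|\le L$. By Lemma \ref{l:gauss},
\[
\lim\|R_k-F_L(Z^k)\|_2=\|\RR_q-F_L\|_{L^2(\gamma_0)}.
\]
The right side tends to $0$ as $L\to\infty$. Since $Z^k\to Z$ in distribution, the proposition follows.
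\end{proof}

\begin{theorem}\label{t:profile}
Let $m,n\to\infty$ and $k/n\to\alpha\in[0,1]$. Then $d(m,n,k)\to D(\alpha)$, where $D(0)=0$, $D(1)=1$, and $0<D(\alpha)<1$ otherwise. The restrictions of $\PP^f$ and $\PP$ to $\F_k$ are mutually contiguous if and only if $\alpha<1$. If $\alpha=0$ and $k\to\infty$, then
\[
d(m,n,k)\sim\frac k{8n}\,\E\big|Z_1^2-1+\sqrt2\,Z_2\big| .
\]
\end{theorem}

\begin{proof}
Let $0<\alpha<1$. By Proposition \ref{p:ratio}, $R_k$ is bounded in $L^2$ and $\frac12\E|R_k-1|\to\frac12\E|\RR_q-1|=D(\alpha)$. This lies in $(0,1)$ because $\gamma_q$ and $\gamma_0$ are distinct and equivalent. For $E\in\F_k$ and $\delta>0$ we have
\[
\PP^f(E)\le\|R_k\|_2\,\PP(E)^{1/2},\qquad\PP(E)\le\PP(R_k\le\delta)+\delta^{-1}\PP^f(E).
\]
Since $\RR_q>0$ almost surely, these inequalities give mutual contiguity.

By Kakutani's theorem $\gamma_1$ and $\gamma_0$ are singular, so $D(1)=1$. As $q\uparrow1$, the finite-dimensional marginals of $\gamma_q$ converge to those of $\gamma_1$. Hence $D(\alpha)\to1$ as $\alpha\uparrow1$. Monotonicity in $k$ now gives $d(m,n,k)\to1$ when $\alpha=1$, and this excludes contiguity.

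For $\alpha=0$, convergence and contiguity follow from Theorem \ref{t:order}. Suppose also that $k\to\infty$. With $u=\sum_{l\ge1}u_l=O(k^2/n^2)$, Lemma \ref{l:tail} gives
\[
\|R_k-1-e_{(2)}H^k_{(2)}\|_2^2\le\sum_{l\ge2}u_l+\sum_{r\ge2}u^r=O(k^3/n^3).
\]
Finally, $e_{(2)}\sim k/(2n)$, and Lemma \ref{l:gauss} gives $\E|H^k_{(2)}|\to\E|\Psi_{(2)}|$, where $\Psi_{(2)}=\frac12(Z_1^2-1+\sqrt2Z_2)$.
\end{proof}

\begin{corollary}\label{c:coupling}
The two tilings can be coupled so that the last line $K\le n$ up to which they coincide satisfies $\Pr(K<k)=d(m,n,k)$ for every $k\le n$. In particular, $\Pr(K<\alpha n)\to D(\alpha)\le2\alpha$ as $m,n\to\infty$, for $\alpha\in[0,1]$. No coupling does better for any $k$.
\end{corollary}

\begin{proof}
We use the standard maximal agreement coupling. For $k=n,n-1,\dots,0$ in turn, match as much of the remaining mass of $\PP^f$ and $\PP$ as possible inside each atom of $\F_k$. Earlier stages also match only inside these atoms. So after stage $k$, the mass matched inside an atom $E$ is $\min(\PP^f(E),\PP(E))$. The sum of these minima is $1-d(m,n,k)$, which is the largest possible probability of agreement up to line $k$.
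\end{proof}

\section{Asymptotics II: windows and polygons}\label{s:II}

In this section $m/n\to a\in(0,\infty)$. Contiguity alone does not make local limits agree. For that, the tiling in a small window must be asymptotically independent of $R_k$. We prove this by applying Lemma \ref{l:cond} in all grid directions.

\subsection{The two Gaussian fields}
Rescale the plane by $1/n$, and let $\EL$ be the open ellipse inscribed in the limiting hexagon. It has coordinates $(\tau,\theta)\in\mathbb R\times(0,\pi)$ given by
\begin{equation}\label{e:chart}
t=1+\tanh\tau,\qquad x=\frac{t+a}2+\frac12\sqrt{a(a+2)\,t(2-t)}\,\cos\theta .
\end{equation}
The free boundary is at $\tau=0$. Let $Z_j(\tau)$, $j\ge1$, be independent centered stationary Gaussian processes with covariances $e^{-j|\tau-\tau'|}$, and put
\begin{equation}\label{e:gff}
\Gamma=\frac1\pi\sum_{j\ge1}\frac{Z_j(\tau)}{\sqrt j}\sin j\theta .
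\end{equation}
For continuous $\varphi$ we write $\Gamma(\varphi)=\int_\EL\Gamma\varphi\,dt\,dx$. The field $\Gamma$ is the Gaussian free field with covariance $G/\pi$, where $G$ is the Dirichlet Green function of the strip. Let $\Gamma^f$ be the Gaussian field on $\{\tau<0\}$ with mean and covariance
\[
-\frac1{2\pi}\arg\big(1-e^{2(\tau+\mathbf i\theta)}\big),\qquad\frac1\pi\big(G(\tau,\theta;\tau',\theta')+G(\tau,\theta;-\tau',\theta')\big).
\]
The restriction of a field to a set $U$ means its pairings with smooth functions supported in the interior of $U$. For a set $V$ of vertices of the half-hexagon, let $d(V)$ be the total variation distance between the laws of $h|_V$ under $\PP^f$ and $\PP$.

\begin{theorem}\label{t:regions}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $\epsilon>0$. If $V_n$ has diameter $o(n)$ and lies to the left of line $(1-\epsilon)n$, then $d(V_n)\to0$.
\item[(b)] Let $U$ be a closed convex polygon with nonempty interior and sides in the grid directions, lying in the part $t<1$ of the limiting hexagon. If $V_n$ is the set of vertices in $nU$, then
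\[
d(V_n)\to\tv(\Gamma^f|_U,\Gamma|_U).
\]
This limit is less than $1$, and it is positive if and only if $U$ meets $\EL$.
\end{enumerate}
\end{theorem}

\subsection{Conditioning on a half-plane}
Each of the six rotations of the grid gives a hexagon as in Section \ref{s:prelim}, with its own paths, filtration $(\F_t)$ and variables $Z^t_j$. We call these the six \emph{orientations}. In each of them we use the coordinates defined, before rescaling, by
\[
t=\tfrac12T(1+\tanh\tau),\qquad x=b_A+2a_A\cos\theta .
\]
By \eqref{e:rec},
\[
b_A\pm2a_A=T^{-2}\Big(\sqrt{AB(T-t)}\pm\sqrt{C(A+T)t}\Big)^2+o(n).
\]
The main term traces the ellipse tangent to all six sides. So in the limit we obtain six charts of the same region $\EL$, one of which is \eqref{e:chart}.

In each chart, $(\tanh\tau,\cos\theta/\cosh\tau)$ is an affine map of $\EL$ onto the unit disc, and $(\tau,\theta)$ are the Mercator coordinates of the corresponding point of the hemisphere above the disc. Two such affine maps differ by an orthogonal map, and Mercator coordinates are conformal. Hence all six charts define the same harmonic functions and the same Dirichlet energy on $\EL$.

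Fix an orientation and put $t_n(\tau)=\lfloor\frac12T(1+\tanh\tau)\rfloor$. If $F$ is a polynomial in finitely many $Z_j(\tau)$, let $F^{(n)}$ be the same polynomial in the variables $Z_j^{t_n(\tau)}$.

\begin{lemma}\label{l:half}
We have $\E F^{(n)}\to\E F$. For each $\tau_0$, the conditional expectation $\tilde F=\E[F\mid Z(\tau),\,\tau\le\tau_0]$ is again such a polynomial, and
\[
\big\|\E[F^{(n)}\mid\F_{t_n(\tau_0)}]-\tilde F^{(n)}\big\|_1\to0 .
\]
\end{lemma}

\begin{proof}
Since $s_\kappa$ is homogeneous, Mehler's formula gives
\[
\E[\Psi_\kappa(Z(\tau'))\mid Z(\tau)]=e^{-|\kappa|(\tau'-\tau)}\Psi_\kappa(Z(\tau))\qquad(\tau\le\tau').
\]
This exponential is the limit of the factor in Lemma \ref{l:cond}. Suppose first that $F=\prod_iF_i(Z(\tau_i))$ with all $\tau_i\ge\tau_0$. Starting from the last time, alternately multiply by one factor, using Lemma \ref{l:gauss}, and condition on the preceding time, using Lemma \ref{l:cond}. This writes $\E[F^{(n)}\mid\F_{t_n(\tau_0)}]$ as a combination of a fixed finite set of the $H_\kappa^{t_n(\tau_0)}$. The coefficients tend to those of $\tilde F$ in the basis $\Psi_\kappa(Z(\tau_0))$. Both claims follow for such $F$, the second one in $L^2$.

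Since $\tau_0$ is arbitrary, the first claim holds for all $F$. In particular, factors at times before $\tau_0$ are bounded in $L^2$. They can be taken out of the conditional expectation, so the second claim follows from the Cauchy--Schwarz inequality and linearity.
\end{proof}

Put $\Gamma_n(\varphi)=n^{-2}\sum_v\varphi(v/n)(h(v)-\E h(v))$, where $v$ runs over the vertices of the hexagon. Convergence of the centered height function to $\Gamma$ is known \cite{Pe2,Du}. We need it in the following joint form.

\begin{lemma}\label{l:field}
For every continuous $\varphi$ and $\delta>0$, there is a finite linear combination $F$ of the $Z_j(\tau)$, $\tau\in\mathbb Q$, such that $\|\Gamma(\varphi)-F\|_2<\delta$ and $\limsup\|\Gamma_n(\varphi)-F^{(n)}\|_2<\delta$.
\end{lemma}

\begin{proof}
Write $\Gamma_n(\varphi)=n^{-1}\sum_tL_t$, where $L_t$ is the centered version of $\sum_if_t(X^t_i)$ and $f_t(x)=n^{-1}\sum_{0\le y\le x}\varphi(t/n,y/n)$. The ensemble \eqref{e:hahn} is determinantal with a symmetric projection kernel $\mathsf K$, so
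\[
\Var\sum_if(X_i^t)=\frac12\sum_{x,y}(f(x)-f(y))^2\,\mathsf K(x,y)^2\le\mathrm{Lip}(f)^2\,\Var\sum_iX^t_i=\mathrm{Lip}(f)^2a_A^2 .
\]
As $a_A=O(n)$, we get $\|L_t\|_2=O(\sup|\varphi|)$, where the supremum is over a fixed compact neighborhood of the limiting hexagon. Also $\|\Gamma(\varphi)\|_2=O(\sup|\varphi|)$. At the cost of an arbitrarily small error, we may therefore take $\varphi$ to be a polynomial and keep only the lines with $\tau$ in a compact interval.

Then $f_t$ is a polynomial of bounded degree. Expanding it in the $\mathsf T_j$ writes $L_t$ as a combination of boundedly many $Z_j^t$. By integration by parts, the coefficient of $Z^t_j$ is
\[
\frac{\sqrt j}\pi\int_0^\pi f_t(b_A+2a_A\cos\theta)\cos j\theta\,d\theta=\frac1{\pi\sqrt j}\int\varphi\,\sin j\theta\,dx+o(1),
\]
uniformly in $t$. The last integral is over the corresponding chord of $\EL$, so these coefficients match \eqref{e:gff}. Lemmas \ref{l:cond} and \ref{l:gauss} apply to arbitrary sequences of the remaining lines. They therefore give $\|Z_j^t-Z_j^{t'}\|_2^2=2-2e^{-j|\tau-\tau'|}+o(1)$ uniformly. A sufficiently fine Riemann sum in $\tau$ now serves as $F$.
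\end{proof}

\subsection{Proof of Theorem \ref{t:regions}}
In case (a), pass to a subsequence along which $V_n/n$ shrinks to a point, and let $U$ be this point. In both cases $U$ is an intersection of closed half-planes bounded by lines in the grid directions. In the original orientation, choose a rational $\tau_*<0$ such that $U$ lies strictly to the left of the line $\tau=\tau_*$. Put $k=t_n(\tau_*)$. The corresponding parameter in Proposition \ref{p:ratio} is $q=e^{2\tau_*}$. Let $\zeta_n$ be the indicator of an event, determined by $h|_{V_n}$, for which
\[
d(V_n)=\E[\zeta_n(R_k-1)].
\]

\emph{Step 1: a joint limit.} Every subsequence has a further subsequence along which $\zeta_n$, $R_k$ and the variables $Z_j^{t_n(\tau)}$, for all rational $\tau$ and all six orientations, converge jointly in distribution under $\PP$. Let $\zeta$ and $\RR$ be the limits of $\zeta_n$ and $R_k$. By Proposition \ref{p:ratio}, $\RR=\RR_q(Z(\tau_*))$ in the original orientation, and
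\begin{equation}\label{e:lim}
d(V_n)\to\E[\zeta(\RR-1)].
\end{equation}
By Lemma \ref{l:half}, the limit in each orientation has the law of the family $Z_j(\tau)$. By Lemma \ref{l:field}, the $\Gamma_n(\varphi)$ converge jointly with all these variables. Since $h-\E h$ depends on the orientation only through a sign, formula \eqref{e:gff} gives the same field $\Gamma$, up to sign, in all six orientations.

Let $\HH$ be the closed linear span of the $\Gamma(\varphi)$. Taking sine coefficients in \eqref{e:gff} shows that $\HH$ is also the closed span of the $Z_j(\tau)$ of any one orientation. Define $u_\chi$, for $\chi\in\HH$, by $\E[\chi\,\Gamma(\varphi)]=\int_\EL u_\chi\varphi\,dt\,dx$. Up to a constant, $\chi\mapsto u_\chi$ is the usual isometry of $\HH$ onto the Dirichlet space $H^1_0$ of the strip. For a closed set $S$ put
\[
\HH(S)=\{\chi\in\HH:\ u_\chi\text{ is harmonic on }\EL\setminus S\}.
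\]

\emph{Step 2: the variable $\bar\zeta=\E[\zeta\mid\HH]$ is measurable with respect to $\HH(U)$.} Consider an orientation and a rational $\tau_0$ such that $U$ lies in the interior of the closed half-plane $\Pi$ to the left of the line $\tau=\tau_0$. For large $n$, the variable $\zeta_n$ is $\F_{t_n(\tau_0)}$-measurable in this orientation. Lemma \ref{l:half} gives $\E[\zeta F]=\E[\zeta\tilde F]$ for all polynomials $F$ at rational times. These are dense in $L^2(\sigma(\HH))$, so $\bar\zeta$ is a function of the $Z_j(\tau')$ with $\tau'\le\tau_0$. For $\chi=Z_j(\tau')$, the function $u_\chi$ is a multiple of $e^{-j|\tau-\tau'|}\sin j\theta$, which is harmonic for $\tau>\tau_0$. So $\bar\zeta$ is measurable with respect to $\HH(\Pi)$.

The open sets $\EL\setminus\Pi$ have union $\EL\setminus U$, and hence $\bigcap_\Pi\HH(\Pi)=\HH(U)$. To pass to this intersection we use the Wiener chaos expansion \cite{Ja2}. An element of $L^2(\sigma(\HH))$ is measurable with respect to a closed subspace $\mathcal K\subset\HH$ exactly when its chaos kernels lie in the symmetric tensor powers of $\mathcal K$. Equivalently, their contractions with all vectors of $\mathcal K^\perp$ vanish. Since $\HH(U)^\perp$ is the closed span of the spaces $\HH(\Pi)^\perp$, the claim follows.

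Put $\RR_U=\E[\RR\mid\HH(U)]$. As $0\le\bar\zeta\le1$, the limit in \eqref{e:lim} equals
\begin{equation}\label{e:upper}
\E[\bar\zeta(\RR_U-1)]\le\tfrac12\E|\RR_U-1| .
\end{equation}

\emph{Step 3: part (a).} A point has zero capacity, so a function in $H_0^1$ that is harmonic off one point vanishes. Thus $\HH(U)=\{0\}$ and $\RR_U=1$. By \eqref{e:upper}, every subsequential limit of $d(V_n)$ is $0$.

\emph{Step 4: part (b).} The variables $\Gamma(\varphi)$, with $\varphi$ smooth and supported in the interior of $U$, belong to $\HH(U)$. We check that they span it. If $\chi\in\HH(U)$ is orthogonal to all of them, then $u_\chi=0$ almost everywhere on $U\cap\EL$. After a conformal map of $\EL$ onto a disc, the boundary of $\EL\setminus U$ consists of finitely many circular arcs, and $u_\chi$ has zero trace on them. Their endpoints have zero capacity, so $u_\chi\in H^1_0(\EL\setminus U)$. Being harmonic there, it vanishes.

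Consequently $\frac12\E|\RR_U-1|$ is the total variation distance between the laws of $\Gamma|_U$ before and after weighting by $\RR$. For any finite set of the above test functions, the vector $(\Gamma_n(\varphi_i))$ is a function of $h|_{V_n}$. It converges in distribution to $(\Gamma(\varphi_i))$ under $\PP$, and to the weighted version of this vector under $\PP^f$. Lower semicontinuity of total variation, followed by martingale convergence, gives $\liminf d(V_n)\ge\frac12\E|\RR_U-1|$. Together with \eqref{e:upper}, this determines the limit.

It remains to identify the weighted field. Weighting gives $Z(\tau_*)$ the law $\gamma_q$ and does not change conditional laws given $Z(\tau_*)$. So for $\tau,\tau'\le\tau_*$ the processes $Z_j$ remain independent and Gaussian, with means $\mathbf 1_{j\text{ even}}\,e^{j\tau}/\sqrt j$ and covariances $e^{-j|\tau-\tau'|}+e^{j(\tau+\tau')}$. Substituting in \eqref{e:gff} gives $\Gamma^f$. The distance is less than $1$ because $\RR_U$ is a density. It is $0$ if $U$ misses $\EL$. Otherwise take a nonzero $\varphi\ge0$ supported in the interior of $U\cap\EL$. Since $G>0$, we have $\Var\Gamma^f(\varphi)>\Var\Gamma(\varphi)$, so the distance is positive. \qed

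\section{Limit shape, local statistics and GUE corners}\label{s:cor}

We finish by recovering and extending both parts of \cite[Theorem 1.1]{Pa}.

\begin{corollary}\label{c:transfer}
Let $m/n\to a\in(0,\infty)$. Under $\PP^f$, the rescaled height function converges uniformly in probability to the left half of the limit shape of the hexagon. Moreover, consider any statistic of the heights in a window as in Theorem \ref{t:regions}(a). If it converges in distribution under $\PP$, then it has the same limit under $\PP^f$.
\end{corollary}

\begin{proof}
Uniform convergence in probability holds under $\PP$ by \cite{CLP}. By Theorem \ref{t:profile}, it holds under $\PP^f$ up to line $(1-\epsilon)n$, for every $\epsilon>0$. Heights are Lipschitz, so it extends to line $n$. The second claim follows from Theorem \ref{t:regions}(a).
\end{proof}

In particular, three local limits of the hexagon hold for $\PP^f$ at macroscopic points off the free side. They are the translation invariant Gibbs measures in the bulk \cite{Go,Pe1}, the Airy process along the arctic curve \cite{Pe1}, and the GUE-corners process \cite{JN} at the tangency points of the two slanted sides. At the vertical side no assumption on $m/n$ is needed.

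\begin{corollary}\label{c:gue}
Let $m,n\to\infty$ at arbitrary rates, and put $\sigma^2=m(m+2n)/(8n)$. For fixed $k$, the array $\{(Y^j-m/2)/\sigma\}_{j=1}^k$ converges in distribution under $\PP^f$ to the GUE-corners process, normalized so that the diagonal matrix entries have variance $1$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:order} we may work under $\PP$. If $x$ and $y$ are complementary in $\X_k$, then $\Delta(x)$ is proportional to $\Delta(y)\prod_i\ell_k(y_i)$. So \eqref{e:hahn} gives
\[
\PP(Y^k=y)\propto\Delta(y)^2\prod_i(y_i+1)_{n-k}\,(m+k-y_i)_{n-k}.
\]
The one-point weight is proportional to the law of a binomial variable $y$ with $N=m+k-1$ trials and a random success probability $p$ of law $\mathrm{Beta}(n-k+1,n-k+1)$. Write $y-N/2=N(p-\frac12)+(y-Np)$. Divided by $m/\sqrt{8n}$ and $\sqrt m/2$ respectively, the two terms converge with all moments to independent standard Gaussians. Since $\sigma^2=m^2/(8n)+m/4\to\infty$, the variable $(y-m/2)/\sigma$ converges with all moments to $\mathcal N(0,1)$.

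Weighting $k$ independent copies by $\Delta^2$ shows that $(Y^k-m/2)/\sigma$ converges to the $k\times k$ GUE spectrum. Given $Y^k$, the earlier lines are uniform on the interlacing integer arrays. After rescaling, this law converges to the uniform law on real interlacing arrays, which is the conditional law of the GUE corners \cite{Ba}.
\end{proof}

For $m\sim an$, the scale $\sigma$ is asymptotic to Panova's $\sqrt{n(a^2+2a)/8}$. For $m\gg n$ it is $m/\sqrt{8n}$, as obtained in \cite[Section 6]{Pa} under the assumption $m\gg n^2$. For $m\ll n$ it is $\sqrt m/2$, which corrects the constant in the scale $2\sqrt m$ stated in that section of the arXiv text.

\end{document}
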